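\documentclass[english]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{mainProp}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
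\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\title[$V_5$ and partial fractions]{Rational simple connectedness of $V_5$ via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Fanelli, Gruson and Perrin that the quintic Fano threefold $V_5\subset\mathbb{P}^6$ is rationally simply connected. A general rational curve on $V_5$ is described by one vector-valued partial fraction, on which passing through given points is a linear condition. The same argument gives strong rational simple connectedness, with unirational fibres, and the unirationality of the moduli spaces $\overline{M}^{\mathrm{bir}}_{0,0}(V_5,d)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a complex Fano variety of Picard rank one. Roughly speaking, $X$ is \emph{rationally simply connected} if the rational curves of large degree through two general points form a rationally connected variety (cf.~Definition~\ref{Def:RSC}). This notion is due to de Jong and Starr, and it is used to produce sections of fibrations over surfaces (cf.~\cite{dJS}, \cite{dJHS}). It holds for complete intersections of low degree (\cite{dJS}), for homogeneous spaces (\cite{dJHS}, \cite{BCMP}) and for smooth horospherical varieties of Picard rank one (\cite{Z}).

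Fanelli, Gruson and Perrin proved it for the threefold $V_5=\Gr(2,5)\cap\P^6$ (cf.~\cite[Theorem~4.9]{FGP}). The aim of this note is to give an elementary proof of their theorem, in the following form.

\begin{maintheorem}
{\rm (= Theorem~\ref{Thm:Main})}
Let $m\ge2$ and $d\ge 10(m-1)$. Then $\M^{\bir}_{0,0}(V_5,d)$ is irreducible and
$$\ev_m\colon \M^{\bir}_{0,m}(V_5,d)\to V_5^m$$
is dominant with irreducible, unirational general fibre. In particular, $V_5$ is rationally simply connected, and even strongly so.
\end{maintheorem}

For $m=2$ the conclusion holds for all $d\ge 2$ (cf.~Proposition~\ref{Prop:Low}). Along the way we recover the other general result of \cite{FGP} on these moduli spaces.

\begin{mainProp}
{\rm (= Proposition~\ref{Prop:Irr})}
In every degree $d\ge1$, the space $\M^{\bir}_{0,0}(V_5,d)$ is an irreducible unirational variety of dimension $2d$.
\end{mainProp}

The proof in \cite{FGP} projects $V_5$ from a line onto a quadric threefold and studies rational curves on the quadric which are multisecant to a twisted cubic. It needs Pfaffian identities, a rank estimate on special fibres of evaluation maps, the $\SL_2$-orbits of $V_5$ and a separate argument for each parity of $d$. The revised version \cite{FGPrev} also obtains the strong property; it devotes about ten pages to this and about thirteen to unirationality (the comparison with that version rests on its abstract and table of contents). Irreducibility was proved earlier by Lehmann and Tanimoto (cf.~\cite[Theorem~7.9]{LT}). None of these results is used below.

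We view $V_5$ as a family of lines in $\P^4$. Exactly one of these lines passes through each point outside a projected Veronese surface. This picture goes back to Castelnuovo (cf.~\cite{C}, and \cite{IKTT} for a recent account). A rational curve of degree $d$ on $V_5$ is then a scroll in $\P^4$, whose minimal directrix has degree $a\le d/2$. Unless it lies on the Veronese surface, the directrix determines the scroll and meets that surface in only $k=3a-d\le a$ points. So few points can be prescribed freely, and the general directrix turns out to be
$$\phi(t)=r(t)+\sum_{j=1}^k\frac{\lambda_jv_j}{t-s_j},$$
where $\deg r\le1$ and the $[v_j]$ lie on the Veronese surface. The curve passes through $U\in V_5$ at time $t$ exactly when $\phi(t)\in U$, which is a \emph{linear} condition on $(r,\lambda)$. Hence the general fibre of $\ev_m$ is dominated by a vector bundle over an open subset of an affine space.

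The idea of fixing the points of incidence and applying Lagrange interpolation is taken from \cite[Section~2]{FGP}. The simplification comes from applying it to the directrix, which has half the degree of the curve and is not constrained to lie on a quadric.

Section~\ref{Sec:RSC} fixes the definitions and Section~\ref{Sec:V5} contains the linear algebra of $V_5$. The theorem is proved in Section~\ref{Sec:Curves}, which ends with a complement on low degrees.

\section{Rational simple connectedness}\label{Sec:RSC}

We work over $\C$. Let $X$ be a smooth Fano variety of Picard rank one, and measure degrees with the ample generator $H$ of its Picard group.

\begin{notation}
We write $\Mor_d$ for the space of morphisms $\P^1\to X$ of degree $d$, with its reduced structure, and $\Mor_d^{\bir}$ for the open subset of those which are birational onto their image. Such morphisms, together with $m$ distinct points of $\P^1$, define a subset of the Kontsevich space $\M_{0,m}(X,d)$ (cf.~\cite{FP}). Its closure is denoted by $\M_{0,m}^{\bir}(X,d)$.
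\end{notation}

We use the definition of \cite[Section~1]{FGP}.

\begin{definition}\label{Def:RSC}
The variety $X$ is \emph{rationally simply $m$-connected} if, for all large $d$, the space $\M_{0,0}^{\bir}(X,d)$ is irreducible and $\ev_m\colon\M^{\bir}_{0,m}(X,d)\to X^m$ is dominant with rationally connected general fibre. It is {\bf rationally simply connected} if this holds for $m=2$, and {\bf strongly} so if it holds for all $m\ge2$.
\end{definition}

From deformation theory we need only Mori's bound (cf.~\cite[Theorem~II.1.2]{K}): at a point $f$, every irreducible component of $\Mor_d$ has dimension at least $\deg f^*(-K_X)+\dim X$.

\begin{remark}\label{Rem:Fibres}
Let $\Omega\to M\to Y$ be dominant morphisms of irreducible varieties. For general $y\in Y$, the map of fibres $\Omega_y\to M_y$ has dense image. Indeed, the image of $\Omega$ contains a dense open subset $M^\circ$. Every component of $M_y$ has dimension at least $\dim M-\dim Y$, while $M_y\setminus M^\circ$ has smaller dimension for general $y$.
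\end{remark}

\section{The Fano threefold $V_5$}\label{Sec:V5}

Let $V$ be a vector space of dimension $5$ and let $A\subset\wedge^2V^\vee$ be a general subspace of dimension $3$. From now on
$$X=V_5=\{U\in\Gr(2,V)\ |\ \omega_{|U}=0\text{ for all }\omega\in A\}.$$
This is a smooth irreducible threefold of degree $5$, with $-K_X=2H$ for the Pl\"ucker class $H$. The forms of rank $2$ make up a sixfold in $\P(\wedge^2V^\vee)=\P^9$, which the general plane $\P(A)$ avoids. So \emph{every non-zero form in $A$ has rank $4$}.

\begin{notation}
Fix a volume form $\vol$ on $V$ and write $\iota_v$ for contraction with $v$. Define a quadratic map $\kappa\colon A\to V$ by
$$\iota_{\kappa(\omega)}\vol=\omega\wedge\omega.$$
If $\omega\ne0$, the normal form $\omega=e_1^\vee\wedge e_2^\vee+e_3^\vee\wedge e_4^\vee$ shows that $\kappa(\omega)$ spans the line $\Ker(\omega)$. The union of these lines is $S:=\kappa(A)$, the cone over the Veronese surface of the introduction. Given a basis $\omega_1,\omega_2,\omega_3$ of $A$, the cubic map
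$$F\colon V\to\wedge^3V^\vee\simeq\wedge^2V,\qquad F(v)=\iota_v\omega_1\wedge\iota_v\omega_2\wedge\iota_v\omega_3,$$
vanishes exactly on $S$.
\end{notation}

The following facts are classical.

\begin{lemma}\label{Lem:Linear}
With this notation, the following hold.
\begin{enumerate}
\item A vector $v\notin S$ lies in a unique plane $\pi(v)\in X$, whose Pl\"ucker vector is $F(v)$. The morphism $\pi\colon V\setminus S\to X$ is dominant and $\pi^{-1}(U)=U\setminus S$.
\item For $v\in S\setminus\{0\}$, the map $A\to V^\vee$, $\omega\mapsto\iota_v\omega$, has rank $2$.
\item The cone $S$ spans $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A plane containing $v$ belongs to $X$ if and only if it lies in the annihilator $(\iota_vA)^\perp$. For $v\notin S$, this annihilator is itself a plane containing $v$. The fibres of $\pi$ have dimension at most $2$, so $\pi$ is dominant.

(2) Otherwise a pencil of forms in $A$ descends to the $4$-dimensional space $V/\C v$. Some member of the pencil is degenerate there, and so has rank less than $4$.

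(3) Otherwise the kernel of the product $\Sym^2A\to\wedge^4V^\vee$ has dimension at least $2$. It then contains a non-zero degenerate tensor, that is, a product of two non-zero elements $\omega,\omega'\in A$. As $\omega\wedge\omega'=0$, these are not proportional and $\kappa(\omega+\omega')=\kappa(\omega-\omega')$. This contradicts (2).
\end{proof}

We also need the equality $F^{-1}(0)=\kappa(A)$ with multiplicities. Here $V[t]$ and $A[t]$ denote the spaces of polynomials with coefficients in $V$ and in $A$.

\begin{lemma}\label{Lem:Congruence}
Let $p\in V[t]$ have no zeros in $\C$ and let $\delta\in\C[t]$ be a monic polynomial dividing $F(p)$. Then $p\equiv\kappa(\omega)\pmod\delta$ for some $\omega\in A[t]$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume $\delta=(t-s)^n$, and we work over the local ring $\Lambda=\C[t]/(\delta)$. By Lemma~\ref{Lem:Linear}(2), after reordering, $\iota_p\omega_1$ and $\iota_p\omega_2$ are part of a basis of $V^\vee\otimes\Lambda$. So $F(p)=0$ means that $\iota_p\omega=0$ for some $\omega=\omega_3+x\omega_1+y\omega_2$ with $x,y\in\Lambda$. Then $\iota_p(\omega\wedge\omega)=0$, that is, $p\wedge\kappa(\omega)=0$. Both vectors are non-zero at $s$, so $p=u\kappa(\omega)$ for a unit $u$. Every unit of $\Lambda$ is a square, and $p=\kappa(\sqrt u\,\omega)$.
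\end{proof}

\section{Rational curves on $V_5$}\label{Sec:Curves}

\subsection{Directrices and irreducibility}

Our first goal is the following.

\begin{proposition}\label{Prop:Irr}
In every degree $d\ge1$, the space $\M^{\bir}_{0,0}(X,d)$ is an irreducible unirational variety of dimension $2d$.
\end{proposition}

Let $\U\subset V\otimes\O_X$ be the tautological bundle. For $f\in\Mor_d$ we have
$$f^*\U\simeq\O(-a)\oplus\O(-b),\qquad 0\le a\le b,\qquad a+b=d.$$

\begin{definition}
The integer $a$ is the \emph{type} of $f$. A \emph{directrix} of $f$ is a non-zero map $p\colon\O(-a)\to f^*\U$. It vanishes nowhere, since $a\le b$. We regard it as a polynomial $p\in V[t]$ of degree $a$ with $p(t)\in f(t)$, and write $p(\infty)$ for its leading coefficient. We call $f$ \emph{special} if it has a directrix with all its values in $S$.
\end{definition}

If $a=0$, then $p$ is a constant vector, which lies in $S$ by Lemma~\ref{Lem:Linear}(1). So $f$ maps onto the line
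\begin{equation}\label{Eq:Line}
\{U\ |\ p\in U\subset(\iota_pA)^\perp\}\subset X.
\end{equation}
In particular $\P(A)$ parametrises the lines of $X$ bijectively, which settles the case $d=1$. From now on $d\ge2$, so that no element of $\Mor_d^{\bir}$ has type $0$.

\begin{lemma}\label{Lem:Special}
The special maps of type $a$ form a subset of $\Mor_d$ of dimension at most $2d+3-a$.
\end{lemma}

\begin{proof}
Let $p$ be a directrix of $f$ with values in $S$. By Lemma~\ref{Lem:Linear}(2), the map $\iota_p\colon A\otimes\O\to V^\vee\otimes\O(a)$ has constant rank $2$. Its kernel is a line bundle $\O(-e)$, which corresponds to a morphism $[\omega]\colon\P^1\to\P(A)$ of degree $e$. Since $[p]=[\kappa(\omega)]$, we have $a=2e$. The transpose of $\iota_p$ gives an exact sequence
$$0\to W\to V\otimes\O\to A^\vee\otimes\O(a)\to\O(a+e)\to0,$$
where $W=(\iota_pA)^\perp$ has rank $3$ and degree $-3e$, and $\O(-a)\subset f^*\U\subset W$.

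The bundle $N:=(W/\O(-a))\otimes\O(b)$ depends only on $[\omega]$. It has rank $2$ and degree $2b-e\ge0$. The map $f$ is determined by $[\omega]$ and the subbundle $f^*\U/\O(-a)\simeq\O(-b)$, that is, by $[\omega]$ and a nowhere vanishing section of $N$ up to scalar. If such a section exists, $N$ is an extension of $\O(2b-e)$ by $\O$, so $h^0(N)=2b-e+2$. As $[\omega]$ has $3e+2$ parameters, the dimension is at most
\[(3e+2)+(2b-e+1)=2d+3-a.\qedhere\]
\end{proof}

We now parametrise the other maps. For an integer $a$ with $d/3\le a\le d/2$, put $k:=3a-d$, so that $0\le k\le a$. Let $Z_a$ be the closure of the set of pairs $(\delta,p)\in\C[t]\times V[t]$ such that
\begin{equation}\label{Eq:Pairs}
\begin{gathered}
\delta\text{ is monic of degree }k,\qquad \deg p\le a,\\
p\equiv\kappa(\omega)\pmod\delta\quad\text{for some }\omega\in A[t].
\end{gathered}
\end{equation}
One may take $\deg\omega<k$. Then $p$ is the remainder of $\kappa(\omega)$ modulo $\delta$, plus $\delta r$ for an arbitrary $r\in V[t]$ of degree at most $a-k$. Hence $Z_a$ is dominated by the affine space of triples $(\delta,\omega,r)$. So it is irreducible and unirational, and
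$$\dim Z_a\le k+3k+5(a-k+1)=2a+d+5.$$

Since $F\circ\kappa=0$, on $Z_a$ the quotient $F(p)/\delta$ is a polynomial of degree at most $d$. Let $Z_a^\circ\subset Z_a$ be the open subset where it has degree $d$ and no zeros. There it defines an element of $\Mor_d$, equal to $\pi\circ p$ away from the roots of $\delta$. Let $R_a$ be the closure of the image of $Z_a^\circ$ in $\Mor_d$. Rescaling $p$ does not change the map, so
\begin{equation}\label{Eq:DimR}
\dim R_a\le 2a+d+4.
\end{equation}

\begin{lemma}\label{Lem:NonSpecial}
If $f\in\Mor_d$ has type $a$ and is not special, then $a\ge d/3$ and $f\in R_a$.
\end{lemma}

\begin{proof}
Let $p$ be a directrix and assume first that $p(\infty)\notin S$. Then $F(p)$ has degree exactly $3a$ and represents $f$, by Lemma~\ref{Lem:Linear}(1). So the monic greatest common divisor $\delta$ of its coordinates has degree $3a-d$. By Lemma~\ref{Lem:Congruence}, the pair $(\delta,p)$ is a point of $Z_a^\circ$ over $f$.

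For arbitrary non-special $f$, this applies to $f\circ g$ with $g\in\Aut(\P^1)$ general. As $R_a$ is closed, it contains $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Irr}]
We first check that $\Mor^{\bir}_d\neq\emptyset$. A smooth hyperplane section of $X$ is the anticanonically embedded blow-up of $\P^2$ in four points $q_1,\dots,q_4$, no three collinear. Choose affine coordinates in which $q_1$ is the point at infinity of the vertical lines and the other three points are finite. The graph of a polynomial of degree $n\ge1$ has multiplicity $n-1$ at $q_1$. It can be chosen through exactly one or through none of $q_2,q_3,q_4$. Its strict transform is then a rational curve of degree $2n$ or $2n+1$.

Every component of $\Mor_d^{\bir}$ has dimension at least $2d+3$, by Mori's bound. By Lemma~\ref{Lem:Special}, its general element is not special. By Lemma~\ref{Lem:NonSpecial} and \eqref{Eq:DimR}, the type $a$ of this element satisfies $2a+d+4\ge2d+3$, which forces $a=\lfloor d/2\rfloor$. Thus every component lies in the same irreducible variety $R_a$, and
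\begin{equation}\label{Eq:Dense}
\Mor_d^{\bir}\text{ is a dense open subset of }R_{\lfloor d/2\rfloor}.
\end{equation}
So $Z_{\lfloor d/2\rfloor}$ dominates $\M_{0,0}^{\bir}(X,d)$, which is therefore irreducible and unirational.

For the dimension, we need $\dim R_a\le2d+3$. If $d$ is odd, this is \eqref{Eq:DimR}. If $d$ is even, a general $f$ has a $2$-dimensional space of directrices. By the proof of Lemma~\ref{Lem:NonSpecial}, the general fibre of $Z_a^\circ\to R_a$ then has dimension at least $2$, and \eqref{Eq:DimR} improves by one.
\end{proof}

\subsection{Partial fractions and rational simple connectedness}

We come to the main result.

\begin{theorem}\label{Thm:Main}
Let $m\ge2$ and $d\ge 10(m-1)$. Then $\M^{\bir}_{0,0}(X,d)$ is irreducible and $\ev_m\colon \M^{\bir}_{0,m}(X,d)\to X^m$ is dominant with irreducible, unirational general fibre. In particular, $X=V_5$ is rationally simply connected, and even strongly so.
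\end{theorem}

\begin{notation}\label{Not:Phi}
For $d,m\ge2$, put $a=\lfloor d/2\rfloor$, $k=3a-d$ and $\varepsilon=a-k\in\{0,1\}$, so that $d=2k+3\varepsilon$. Let $B\subset\C^{k+m}\times A^k$ be the open set of points
$$z=(s_1,\dots,s_k,\ t_1,\dots,t_m,\ \alpha_1,\dots,\alpha_k)$$
whose first $k+m$ coordinates are distinct. Let $L$ be the vector space of pairs $(r,\lambda)$, with $r\in V[t]$ of degree at most $\varepsilon$ and $\lambda\in\C^k$. To a point of $B\times L$ we attach
$$\phi(t)=r(t)+\sum_{j=1}^k\frac{\lambda_j\,\kappa(\alpha_j)}{t-s_j},\qquad \delta=\prod_{j=1}^k(t-s_j),\qquad p=\delta\phi.$$
\end{notation}

When $\delta$ has simple roots, the congruence in \eqref{Eq:Pairs} just says that $p$ sends these roots into the cone $S$. So, by the partial fraction decomposition of $p/\delta$, we obtain in this way exactly the pairs \eqref{Eq:Pairs} for which $\delta$ has simple roots. They are dense in $Z_a$. By \eqref{Eq:Dense}, we get a dominant morphism
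\begin{equation}\label{Eq:Rho}
\rho\colon\Omega\to\M^{\bir}_{0,m}(X,d),\qquad (z,r,\lambda)\mapsto[\pi\circ\phi;\ t_1,\dots,t_m],
\end{equation}
defined on a dense open subset $\Omega\subset B\times L$ on which $\phi(t_i)\notin S$ for all $i$. By Lemma~\ref{Lem:Linear}(1), the fibre of $\ev_m\circ\rho$ over ${\bf x}=(U_1,\dots,U_m)\in X^m$ is
\begin{equation}\label{Eq:Fibre}
\Omega_{\bf x}=\{(z,r,\lambda)\in\Omega\ |\ \phi(t_i)\in U_i\text{ for all }i\}.
\end{equation}

\begin{lemma}\label{Lem:Interpolation}
If $k\ge5(m-1-\varepsilon)$, then the linear map
$$E_z\colon L\to V^m,\qquad(r,\lambda)\mapsto(\phi(t_1),\dots,\phi(t_m)),$$
is surjective for all $z$ in a dense open subset $B^\circ\subset B$.
\end{lemma}

\begin{proof}
It is enough to find one such $z$. Put $n=m-1-\varepsilon$. By Lemma~\ref{Lem:Linear}(3), $V$ has a basis contained in $S$. Choose the $\alpha_j$ so that $\kappa(\alpha_1),\dots,\kappa(\alpha_{5n})$ run $n$ times through this basis, and take $\lambda_j=0$ for $j>5n$. The five coordinates of $\phi$ then vary independently. Each is a fraction whose denominator is a fixed product of $n$ factors $t-s_j$ and whose numerator is an arbitrary polynomial of degree at most $n+\varepsilon=m-1$. By Lagrange interpolation, it takes arbitrary values at $t_1,\dots,t_m$.
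\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Irreducibility is part of Proposition~\ref{Prop:Irr}. The hypothesis of Lemma~\ref{Lem:Interpolation} reads $d\ge10(m-1)-7\varepsilon$, so it holds, and we may assume $\Omega\subset B^\circ\times L$. The map $B^\circ\times L\to V^m$ is surjective and $\pi$ is dominant, so $\ev_m$ is dominant.

For any ${\bf x}\in X^m$, the subspaces $E_z^{-1}(U_1\times\dots\times U_m)\subset L$ have constant codimension $3m$, so they form a vector bundle over $B^\circ$. Its total space is an irreducible rational variety, and $\Omega_{\bf x}$ is open in it by \eqref{Eq:Fibre}. For general ${\bf x}$, the image of $\Omega_{\bf x}$ is dense in $\ev_m^{-1}({\bf x})$ by Remark~\ref{Rem:Fibres}. So this projective fibre is irreducible and unirational, hence rationally connected.
\end{proof}

\subsection{Curves through two points in low degree}

This last part is not needed for Theorem~\ref{Thm:Main}. It removes the bound on the degree when $m=2$.

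\begin{proposition}\label{Prop:Low}
For every $d\ge2$, the map $\ev_2\colon\M_{0,2}^{\bir}(X,d)\to X^2$ is dominant with irreducible, unirational general fibre.
\end{proposition}

We use the classical description of the conics of $V_5$ (see also \cite[Section~8]{Kr}). For $h\in V^\vee$, consider the quadratic form $Q_h:=h\circ\kappa$ on $A$.

\begin{lemma}\label{Lem:Conic}
Two general points $U_1,U_2\in X$ lie on a smooth conic of $X$, and $U_1\oplus U_2=\Ker(h)$ for some $h$ with $Q_h$ non-degenerate.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Linear}(3), the forms $Q_h$ fill a hyperplane of $\Sym^2A^\vee$. The discriminant is an irreducible cubic, so $Q_h$ is non-degenerate for general $h$. Fix such an $h$ and put $K=\Ker(h)$. Up to a non-zero constant, $Q_h(\omega)$ equals $(\omega\wedge\omega)_{|K}$. So $A$ embeds in $\wedge^2K^\vee$ as a non-degenerate subspace for the Pl\"ucker form, and its annihilator in $\wedge^2K$ is non-degenerate too. This means that $X\cap\Gr(2,K)$ is a smooth conic.

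Two distinct points $U_1,U_2$ of this conic are not orthogonal, so $U_1\oplus U_2=K$. The triples $([h],U_1,U_2)$ thus form a variety of dimension $6$ which maps injectively, hence dominantly, to $X^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Low}]
If $d$ is odd, Lemma~\ref{Lem:Interpolation} applies and the proof of Theorem~\ref{Thm:Main} needs no change. Let $d=2k$, so that $r\in V$ is constant in Notation~\ref{Not:Phi}. The rational map $B\times L\dashrightarrow X^2$ given by $(\pi(\phi(t_1)),\pi(\phi(t_2)))$ is dominant for $k=1$, by Lemma~\ref{Lem:Conic} and \eqref{Eq:Rho}. Setting $\lambda_2=\dots=\lambda_k=0$ shows that it is dominant for all $k$. Hence $\ev_2$ is dominant.

We may assume $\lambda_1\ne0$ on $\Omega$. Take ${\bf x}=(U_1,U_2)$ general and $h$ as in Lemma~\ref{Lem:Conic}. Given $z$ and $\lambda$, a vector $r$ with $\phi(t_1)\in U_1$ and $\phi(t_2)\in U_2$ exists if and only if $\phi(t_1)-\phi(t_2)\in U_1\oplus U_2$, and it is then unique. So $\Omega_{\bf x}$ is isomorphic to an open subset of the hypersurface
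$$\sum_{j=1}^k\mu_jQ_h(\alpha_j)=0,\qquad\text{where }\ \mu_j=\frac{\lambda_j}{(t_1-s_j)(t_2-s_j)},$$
in $\{\lambda_1\neq0\}\subset B\times\C^k$. In suitable coordinates $Q_h(\alpha_1)=xy-w^2$. After division by $\mu_1$, the equation becomes $xy=G$, for a non-zero regular function $G$ of the other variables. This hypersurface is irreducible and rational, and Remark~\ref{Rem:Fibres} finishes the proof.
\end{proof}

\end{document}
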